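\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
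\newtheorem{remark}[theorem]{Remark}

\title[Galois groups of elliptic divisibility sequences]{Galois groups
of elliptic divisibility sequences over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the terms of prime index in a nonisotrivial elliptic
divisibility sequence over the function field of a curve over a number
field. Under hypotheses that hold with density one in natural families,
we prove that for every large prime the new part of the term is
irreducible with alternating or symmetric Galois group. We also prove
that the alternating groups attached to different primes are independent.
\end{abstract}

\maketitle

\section{Introduction}

A term of a divisibility sequence is divisible by certain earlier terms,
and it is natural to ask what remains when these are removed. For the
sequence $T^n-1$ and a prime index, what remains is irreducible over
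$\QQ$ and has cyclic Galois group. This paper concerns the elliptic
analogue, where the Galois group turns out, as a rule, to be far larger.

\begin{definition}
Let $C$ be a smooth projective geometrically connected curve over a
number field $K$, let $E/K(C)$ be an elliptic curve, and let
$P\in E(K(C))$ have infinite order. The \emph{elliptic divisibility
sequence} (EDS) of $(E,P)$ consists of the divisors $D_{nP}$ on $C$
obtained by pulling back, along $nP$, the zero section of the minimal
regular model of $E$. For a prime $q$, we write $S_q\subset C(\Kbar)$ for
the support of $D_{qP}-D_P$. A divisor is \emph{irreducible over $K$} if
it is the sum of the points of one orbit of $G_K=\Gal(\Kbar/K)$.
\end{definition}

Ingram, Mah\'e, Silverman, Stange and Streng \cite{IMSSS} proved that
$D_{qP}-D_P$ is irreducible for a set of primes $q$ of positive lower
density, provided that $E$ is split (isomorphic to a curve over $K$) and
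without CM, that $P$ is nonconstant, and that $D_P$ is irreducible of
prime degree. They left open the nonsplit case, which is our subject. We
make no assumption on $D_P$, we treat all large primes, and we determine
the Galois group up to index two. Our hypotheses involve three notions.

\begin{definition}
(a) Suppose that $E$ has multiplicative reduction at $t_0\in C(\Kbar)$.
Some positive multiple of $P$ meets the identity component $\Gm$ of the
fiber, at a point $\kappa\in\Kbar^*$ that we call a \emph{multiplier} at
$t_0$. Any two multipliers at $t_0$ have a common nonzero power. We say
that $(E,P)$ is \emph{nonunit} if some multiplier at some fiber is not an
algebraic unit.

(b) A \emph{symmetry} of $(E,P)$ is an irreducible curve
$\Gamma\subset(C\times C)_\Kbar$, other than the diagonal, with
nonconstant projections $\pi_1,\pi_2$, such that over some finite
extension of $\Kbar(\Gamma)$ there are an isogeny
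$\phi:\pi_1^*E\to\pi_2^*E$ and an integer $k\neq0$ with
$\phi(\pi_1^*P)=k\pi_2^*P$.

(c) The \emph{division curve} $X_m\to C$ is the smooth projective curve,
of degree $m^2$ over $C$ and possibly disconnected, whose generic fiber is
$\{Q:mQ=P\}$.
\end{definition}

\begin{theorem}
\label{th:main}
Suppose that $(E,P)$ is nonunit and has no symmetry, and that every $X_m$
is geometrically irreducible. Then there is a $q_0$ such that
$D_{qP}-D_P$ is irreducible over $K$ for every prime $q\ge q_0$, and the
image of
\[
  G_K\longrightarrow\prod_{q\ge q_0}\Sym(S_q)
  \qquad\text{contains}\qquad \prod_{q\ge q_0}\Alt(S_q).
\]
\end{theorem}

\begin{example}
\label{ex:intro}
Take $E:y^2=x^3+x^2+Tx+25$ and $P=(0,5)$ over $\QQ(T)$. For every large
prime $q$, the divisor $D_{qP}$ has degree $(q^2-1)/4$, and its Galois
group is the alternating or symmetric group of that degree. The
hypotheses are checked in Section~\ref{sec:ex}.
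\end{example}

This behavior is typical.

\begin{theorem}
\label{th:density}
Fix $n\ge1$, and order the triples $f_2,f_3,f_4\in\ZZ[T]$ with
$\deg f_i\le in$ by the largest absolute value of a coefficient. For a
set of triples of density one, the pair
\[
  E:y^2=x^3+f_2x^2+f_4x+f_3^2,\qquad P=(0,f_3)
\]
satisfies the hypotheses of Theorem~$\ref{th:main}$.
\end{theorem}

Theorem~\ref{th:main} is a special case of a result that assumes only the
nonunit condition. If $q$ is large and $t\in S_q$, then $P(t)$ has order
$q$ on the smooth fiber $E_t$. For $m$ prime to $q$, there is thus a
unique $Q\in E_t[q]$ with $mQ=P(t)$. This defines a Galois-equivariant
lift
\[
  s_m:S_q\longrightarrow X_m(\Kbar).
\]
We will see that the number of geometric components of $X_m$ is bounded.
Fix $N$ for which it is largest. A \emph{class} in $S_q$ is the preimage
under $s_N$ of a geometric component of $X_N$.

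\begin{theorem}
\label{th:general}
Suppose that $(E,P)$ is nonunit, and let $K'/K$ be a finite extension over
which the geometric components of $X_N$ are defined. There are constants
$q_0,h_0$ and a finite set $\Sigma$ of symmetries with the following
properties.
\begin{enumerate}[\upshape(a)]
\item For $q\ge q_0$, each class $\Omega\subset S_q$ is a single
$G_{K'}$-orbit, of size $\asymp q^2$. The divisor $D_{qP}-D_P$ is reduced
and has as many irreducible components over $K$ as $X_N$ has.
\item Each such $\Omega$ has a $G_{K'}$-invariant partition into blocks of
size at most $h_0$, such that $G_{K'}$ induces the alternating or
symmetric group on the set of blocks. If $t\ne t'$ lie in the same block,
then $(t,t')$ lies on a curve in $\Sigma$.
\item If $(E,P)$ has no symmetry, then the image of $G_{K'}$ in
$\prod\Sym(\Omega)$ contains $\prod\Alt(\Omega)$, where the products run
over all classes for all $q\ge q_0$.
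\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) shows that the hypothesis on $X_m$ in Theorem~\ref{th:main} is
necessary. The hypothesis on symmetries cannot be omitted, since pulling
$(E,P)$ back to a cover of $C$ creates blocks. The nonunit hypothesis
comes from our method, and we have not been able to remove it for
nonisotrivial $E$. It excludes the split curves of \cite{IMSSS}, for which
the conclusion of Theorem~\ref{th:main} is false, because the cyclic
subgroups of $E[q]$ give blocks. We do not decide between the alternating
and the symmetric group.
\end{remark}

The proof takes place at a prime $p$ where a multiplier is not a unit.
Near the corresponding fiber, $S_q$ lies on about $q$ concentric $p$-adic
circles, and inertia is nearly transitive on each circle. The Hodge index
theorem on $X_m$ forces a Galois-equivariant function on $S_q$ to be very
evenly spread over the circles in every arithmetic progression modulo
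$m$, and Fourier analysis then shows that its sum over a typical circle
is small. This rules out proper orbits and large blocks. Circles whose
size is nearly prime supply permutations with few cycles, which yield the
alternating group. Finally, ramification indices bound the size of the
remaining blocks, and equidistribution on $C\times C$ shows that these
come from symmetries.

Section~\ref{sec:history} discusses earlier work.
Section~\ref{sec:tate} describes the circles, and
Section~\ref{sec:energy} proves the inequalities just mentioned.
Theorems~\ref{th:main} and~\ref{th:general} are proved in
Section~\ref{sec:proof}. Section~\ref{sec:ex} contains a criterion for
our hypotheses, some examples, and the proof of
Theorem~\ref{th:density}.

\section{History and Motivation}
\label{sec:history}

An EDS of integers is expected to have only finitely many prime terms
\cite{EEW}. Over $K(C)$ one expects the opposite, apart from generic
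factorizations such as the magnified sequences of \cite[\S6]{IMSSS}; for
those sequences some $X_m$ is reducible. When $E$ is split, $S_q$ is the
preimage of the points of order $q$ under a map $C\to E$, so the question
is one of Hilbert irreducibility above torsion points. Dvornicich and
Zannier \cite{DZ} settled the analogous question for tori, and Zannier
\cite{Zan} formulated a conjecture for abelian varieties.

When $E$ is not isotrivial, the points of $S_q$ belong to different
elliptic curves, and no linear representation governs their Galois
action. They have bounded height by Silverman's specialization theorem
\cite[III.11]{Sil}, so a theorem of David \cite{Dav} shows that they have
degree $\gg q/\log q$. Bounds of this kind are used by Masser and Zannier
\cite{MZ1,MZ2} in their work on simultaneous torsion. DeMarco and Mavraki
\cite{DM} proved that torsion parameters equidistribute at every place,
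and Stoll \cite{Sto} located them $2$-adically for sections of the
Legendre curve with constant abscissa. Ulmer and Urz\'ua \cite{UU}, and
Corvaja, Demeio, Masser and Zannier \cite{CDMZ}, proved that
$D_{qP}-D_P$ is reduced for large $q$.

Several ideas below are borrowed. The use of inertia on a Tate curve to
produce Galois elements goes back to Serre \cite{Ser}. Bounding the
discrepancy of a Galois orbit by a smoothed energy is the method of Favre
and Rivera-Letelier \cite{FRL} and Baker and Petsche \cite{BP}. The
Fourier argument in Proposition~\ref{prop:roth} is adapted from Roth's
theorem on discrepancy in arithmetic progressions \cite{Roth}. Passing
from cycles of large prime length to the alternating group is a classical
device of Jordan and Schur; see \cite{Col}.

\section{Torsion Parameters near a Multiplicative Fiber}
\label{sec:tate}

From now on $(E,P)$ is nonunit. In particular, the $j$-invariant of $E$
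is nonconstant. The letter $q$ denotes a sufficiently large prime, and
implied constants depend only on $(E,P)$ and on choices fixed once and
for all.

Choose a nonconstant $\theta\in K(C)$ and a nonzero polynomial $\delta$
over $K$ such that, on $U=\{\theta\ne\infty,\ \delta(\theta)\ne0\}$, the
map $\theta$ is \'etale, $E$ has a smooth Weierstrass model
$\Ecal\subset\PP^2_U$, and $P$ does not meet $O$. We may also assume that
$K[U]$ is generated by one element over $K[\theta,1/\delta(\theta)]$.

\begin{lemma}
\label{lem:known}
The divisor $D_{qP}-D_P$ is reduced, its support $S_q$ is the set of
$t\in U(\Kbar)$ at which $P(t)$ has order $q$, and $\#S_q\ll q^2$. The
points of $S_q$ have bounded height and have degree $\gg q/\log q$.
\end{lemma}

\begin{proof}
By \cite[\S5]{IMSSS}, we have $\deg D_{nP}\ll n^2$, and a point that first
occurs in $D_{mP}$ occurs in $D_{nP}$ exactly when $m\mid n$, always with
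the same multiplicity. So the sets $S_q$ are pairwise disjoint. For large
$q$ they therefore avoid $C\smallsetminus U$, and they also avoid the
points of multiplicity greater than one, which are finite in number
\cite[Theorem~1.1]{UU}. The height is bounded by \cite[III.11]{Sil}.
Finally, an elliptic curve of bounded height over a number field of degree
$d$ has $O(d\log 3d)$ rational torsion points
\cite[Th\'eor\`eme~1.2]{Dav}.
\end{proof}

Fix a point $t_0$ with a multiplier $\kappa$, and an embedding
$\Kbar\subset\CC_p$ with $|\kappa|\ne1$. Over a finite extension $L$ of
$\QQ_p$ containing $K$, a small disc about $t_0$ has a coordinate $z$ in
which $E$ is the Tate curve $\Gm/z^{a\ZZ}$, where $a\ge1$ is the order of
the pole of $j$. A punctured Berkovich disc is topologically simply
connected, so $P$ lifts to an invertible analytic function on it. Such a
function has the form
\[
  u=u_0z^b\omega(z),\qquad u_0\in L^*,\quad b\in\ZZ,\quad\omega(0)=1,
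\]
with $\omega$ analytic on the whole disc. The point $aP$ is represented by
$u_0^a\omega^a$, so $u_0^a$ is a multiplier and $|u_0|\ne1$. After
composing the uniformization with $[-1]$ if necessary, we have
\[
  \nu=\ord_L(u_0)>0.
\]

Let $\TT=\varprojlim E[m]\cong\widehat\ZZ^2$. The absolute Galois group
of $K(C)$ acts by affine maps on the $\TT$-torsor
$\varprojlim\{Q:mQ=P\}$. Let $\Gcal$ be the image of the absolute Galois
group of $\Kbar(C)$.

\begin{lemma}
\label{lem:components}
The number of geometric components of $X_m$ is bounded.
\end{lemma}

\begin{proof}
Embed $K(C)$ in $L((z))$, and let $\Gal(\overline L/L(\mu_\infty))$ act on
the coefficients of Puiseux series. It fixes the torsion of the Tate
curve, and it translates the points $u^{1/m}$ by the Kummer character of
$u_0$. If $u_0$ is an $n$th power in $L(\mu_\infty)$, then Schinzel's
theorem on abelian binomials \cite[Theorem~2]{Sch} says that $u_0^w$ is an
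$n$th power in $L$, where $w$ is the number of roots of unity in $L$.
Thus $n\mid w\nu$. It follows that the Galois image contains the
translation by $w\nu x_0$, where $x_0$ is the first vector of a basis of
$\TT$.

This translation normalizes $\Gcal$. Taking commutators, we find that
$\Gcal$ contains the translation by $w\nu(M-1)x_0$ whenever $M$ is the
linear part of an element of $\Gcal$. Since $j$ is nonconstant, the
monodromy group of $E$ has finite index in $\SL_2(\ZZ)$. So for some
$n\ge1$ we may take for $M$ both
$\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1+n&-n\\n&1-n\end{smallmatrix}\right)$. Hence
$\Gcal$ contains all translations in $w\nu n\TT$, and it has at most
$(w\nu n)^2$ orbits.
\end{proof}

We fix $N$ as in the introduction and, until Section~\ref{sec:ex}, replace
$K$ by $K'$, enlarging $L$ accordingly. By the choice of $N$, the map
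$X_{mN}\to X_N$ is bijective on geometric components. Since $s_{mN}$ lifts
both $s_N$ and $s_m$, we conclude that
\begin{equation}
  \label{eq:class}
  \text{$s_m$ maps each class into a single geometric component of $X_m$.}
\end{equation}

Shrink the disc so that $|z|<1$ on it, the punctured disc lies in $U$, and
$\omega$ has a root $\omega^{1/aN}$ with constant term $1$ and
$|\omega^{1/aN}-1|<1$. Put $r=-\log|z|$ and $r_0=-\log|u_0|$. Fix $R>r_0$
such that the disc contains $\{r\ge R\}$, and let $A$ be the annulus
$R<r<6R$ over $\CC_p$. We call an integer $e$ \emph{admissible} if
\[
  e\equiv-bq\pmod a\qquad\text{and}\qquad r_e:=r_0q/e\in(R,6R),
\]
and \emph{central} if moreover $r_e\in[3R,4R]$. Admissible integers
satisfy $e\asymp q$ and $e<q$. The condition $u^q\in z^{a\ZZ}$ shows that
$S_q\cap A$ is the union, over admissible $e$, of the \emph{circles}
\[
  Y_e=\{z^e=u_0^q\omega^q\}\subset\{r=r_e\}.
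\]
For a given divisor $g$ of $\gcd(e,aN)$, the circle $Y_e$ is the disjoint
union of the sets
\[
  Y_{e,\lambda}=\{z^{e/g}=\lambda\omega^{q/g}\},\qquad\lambda^g=u_0^q,
\]
which we call its \emph{$g$-parts}. By Weierstrass preparation and
Lemma~\ref{lem:known}, each has $e/g$ points.

Let $I$ be the inertia group of $\Gal(\overline L/L)$, and let $\eps(t)$
be the length of the $I$-orbit of $t$, that is, the ramification index of
$L(t)/L$. For $t\in Y_e$ we have $\ord_Lz(t)=q\nu/e$, and $Y_e$ is
$I$-stable. Therefore
\begin{equation}
  \label{eq:ram}
  \frac{e}{\gcd(e,\nu)}\Bigm|\eps(t)\qquad\text{and}\qquad\eps(t)\le e.
\end{equation}

We next describe the lifts of the circles. Let $m$ be prime to $q$. Over
$U$, multiplication by $q$ identifies $X_m$ with $\{Q:mQ=qP\}$, and it
identifies $s_m(t)$ with $(t,O)$. We use this model from now on. Suppose
that $m=gm'$, that $e\equiv-bq\pmod a$, that $g\mid\gcd(e,aN)$, and that
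$\lambda^g=u_0^q$. Let $A_m(e,\lambda)\subset X_m^{\mathrm{an}}$ be the
image of
\[
  \bigl\{(z,\eta)\in A\times\Gm:
  \eta^{m'}=\lambda\omega^{q/g}z^{-e/g}\bigr\}.
\]
It is open and closed in the preimage of $A$, it has degree $m'$ over $A$,
and it contains $s_m(Y_{e,\lambda})$ when $e$ is admissible. On it we have
$\eta^m=u_0^q\omega^qz^{-e}$, and replacing $\eta$ by $\eta z^{-a}$
replaces $e$ by $e+am$. So for fixed $g$, two sets $A_m(e,\lambda)$ and
$A_m(e',\lambda')$ are equal if $e\equiv e'\pmod{am}$ and
$\lambda=\lambda'$, and are disjoint otherwise. For the same reason,
$s_m(Y_{e'})$ can meet $A_m(e,\lambda)$ only if $e'\equiv e\pmod{am}$.

\begin{lemma}
\label{lem:classes}
For each class $\Omega$ there is an integer $e_0\equiv-bq\pmod a$ such
that, with $d=\gcd(e_0,aN)$, the class $\Omega$ contains a $d$-part of
$Y_e$ for every admissible $e\equiv e_0\pmod{aN}$. In particular,
$\#\Omega\asymp q^2$.
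\end{lemma}

\begin{proof}
Take a point above $A$ on the component of $X_N$ that defines $\Omega$. It
satisfies $\eta^N=u_0^q\omega^qz^{-e_0}$ for some $e_0\equiv-bq\pmod a$,
so it lies in some $A_N(e_0,\lambda)$ with $g=\gcd(e_0,N)$. This set is
given by
\[
  (\eta\omega^{-q/N})^{N/g}=\lambda z^{-e_0/g},
\]
and it is connected because $N/g$ and $e_0/g$ are coprime. Hence it lies
in the component, and $Y_{e,\lambda}\subset\Omega$ for all admissible
$e\equiv e_0\pmod{aN}$. As $g\mid d$, a $g$-part is a union of $d$-parts.
\end{proof}

\section{An Energy Inequality on Division Curves}
\label{sec:energy}

The genus of $X_m$ grows with $m$, and we need estimates that do not
depend on it. For a place $v$ of a number field $F$, we let $|\cdot|_v$
extend the usual absolute value of $\QQ$, and we put
$n_v=[F_v:\QQ_v]/[F:\QQ]$. The function $\xi_t=\theta-\theta(t)$ is a local
parameter on $X_m$ at $s_m(t)$.

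\begin{lemma}
\label{lem:discs}
Let $m<q$, and let $F/K$ be a finite extension over which the points of
$S_q$ are defined. There are numbers $\rho_v(t)>0$, equal to $1$ for
almost all $v$, such that
\[
  \sum_vn_v\log\frac1{\rho_v(t)}\ll\log q\qquad(t\in S_q),
\]
and such that the following holds at every $v$. The points $s_m(t)$ have
pairwise disjoint neighborhoods in $X_{m,v}^{\mathrm{an}}$, which the
$\xi_t$ map isomorphically onto the open discs of radii $\rho_v(t)$. If
$v$ is finite, then $\max(1,|j|_v)$ is constant on each neighborhood.
\end{lemma}

\begin{proof}
Fix $t$ and $v$, write $\xi=\xi_t$, and put
\[
  H=H_v=\gamma_v\max\bigl(1,|\theta(t)|_v,|\delta(\theta(t))|_v^{-1}\bigr).
\]
Here $\gamma_v\ge1$ depends only on the place of $\QQ$ below $v$. It is
$1$ outside a fixed finite set of places, which includes the archimedean
place, and it is sufficiently large on that set. Since $t$ has bounded
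height, $\sum n_v\log H_v\ll1$. Below, $B$ denotes a constant that may
increase from line to line.

By Hensel's lemma or Rouch\'e's theorem, the branch of $\theta^{-1}$
through $t$ is analytic for $|\xi|<H^{-B}$. On this disc, each $f$ in any
fixed finite subset of $K[U]$ satisfies
\begin{equation}
  \label{eq:lip}
  |f(t)|\le H^B,\qquad|f-f(t)|\le H^B|\xi|.
\end{equation}
In particular, we may assume that $|j-j(t)|\le1$ there.

Say that a section of $\Ecal$ is \emph{controlled by} $\rho\le H^{-B}$ if,
for $|\xi|<\rho$, it has analytic homogeneous coordinates $Q(\xi)$ with
$\|Q(0)\|=1$ and $\|Q(\xi)-Q(0)\|\le|\xi|/\rho$ in the maximum norm. Each
of the morphisms $Q\mapsto2Q$ and $Q\mapsto2Q+P$ of $\Ecal$ is described by
finitely many triples of forms over $K[U]$ that have no common zero on
$\Ecal$. By the Nullstellensatz, one of these triples has norm at least
$H^{-B}$ at $(t,Q(0))$. By \eqref{eq:lip}, its value changes by at most
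$H^B|\xi|/\rho$ along the section. So the image section is controlled by
$H^{-2B}\rho$.

We can pass from $O$ to $qP$ in $O(\log q)$ such steps, and $qP(t)=O$.
Hence the value $\psi(\xi)$ at $qP$ of the formal group parameter $-x/y$
is analytic and satisfies
\[
  |\psi(\xi)|\le|\xi|/\rho_1\qquad\text{for }|\xi|<\rho_1=H^{-B\log q}.
\]

The series that divides by $m$ in the formal group converges for
$|\psi|<\min(1,|m|)^2H^{-B}$. To see this, rescale the Weierstrass equation
so that its coefficients have absolute value at most $1$. At a finite
place we are then inverting a series $m\psi+\cdots$ with integral
coefficients. At an archimedean place the series is
$\exp(m^{-1}\log\psi)$, and the formal exponential and logarithm converge
on a fixed disc. Thus $X_m\to C$ has an analytic section through $(t,O)$
over the disc
\[
  |\xi|<\rho_2=\min(1,|m|)^2H^{-B}\rho_1.
\]

By Lemma~\ref{lem:known}, we have $\psi=\psi_1\xi+\cdots$ with
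$\psi_1\in F^*$ independent of $v$. Since $|\psi|\le1$ on the disc,
Schwarz's lemma shows that $|\psi_1|\rho_2\le1$ and that $\psi$ has no zero
with $0<|\xi|<|\psi_1|\rho_2^2$. So the disc of radius $|\psi_1|\rho_2^2$
contains no other point of $S_q$. Let $\rho_v(t)$ be this radius at finite
places, and half of it at archimedean places. If two of the resulting
discs in $C$ met, the two branches of $\theta^{-1}$ would agree, and the
larger disc (before halving) would contain the center of the other. So the
discs are disjoint, and so are their lifts. The estimate for the sum
follows from the product formula for $\psi_1$.
\end{proof}

Let $V$ be a finite-dimensional Euclidean space on which $G_K$ acts
orthogonally through a finite quotient. A \emph{weight} is a function
$c:S_q\to V$ with $c(\sigma t)=\sigma c(t)$ for all $\sigma\in G_K$. We put
$\|c\|^2=\sum_t|c(t)|^2$. A \emph{test function} is a continuous function
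$\varphi:X_{m,\CC_p}^{\mathrm{an}}\to V$ that is supported above a closed
subannulus of $A$ and that, on each connected component $A'$ of the
preimage of $A$, is a piecewise affine function $\varphi_{A'}$ of $r$. Its
Dirichlet integral, taken on a skeleton of $X_m$, is
\[
  \Dir(\varphi)=\sum_{A'}\deg(A'/A)\int|\varphi_{A'}'(r)|^2\,dr.
\]
Indeed, an edge of local degree $n$ is $n$ times shorter than its image,
and the local degrees add up to the degree.

\begin{prop}
\label{prop:energy}
Let $m<q$, and let $c$ be a weight that has sum zero on the preimage under
$s_m$ of each geometric component of $X_m$. Then every test function
satisfies
\[
  \Bigl|\sum_{t\in S_q}\bigl\langle c(t),\varphi(s_m(t))\bigr\rangle\Bigr|^2
  \ll\|c\|^2\Dir(\varphi)\log q,
\]
with a constant independent of $m$ and $V$.
\end{prop}

\begin{proof}
Take $F/K$ Galois, and large enough that the points of $S_q$ and the
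components of $X_m$ are defined over $F$. Consider first one component and
one orthonormal coordinate of $c$. They give a real divisor
$W=\sum c_t\,(s_m(t))$ of degree zero on that component. At each place
$v$, let $G$ be a potential of $W$. Thus $G$ is harmonic off the support
of $W$, and $G+c_t\log|\xi_t|_v$ is continuous at $s_m(t)$; for finite $v$,
see \cite{Thu,Zha}. N\'eron's local pairing, with respect to the parameters
$\xi_t$, is
\[
  (W,W)_v=\sum_tc_t\bigl(G+c_t\log|\xi_t|_v\bigr)(s_m(t)).
\]
By the theorem of Faltings and Hriljac \cite{Fal,Hri}, the sum
$\sum n_v(W,W)_v$ is a negative multiple of the N\'eron--Tate height of
$W$, so it is at most $0$. (The extension to divisors with common support
follows from the product formula \cite[\S5]{Gro}, and the extension to real
coefficients from bilinearity.)

Shrink each disc of Lemma~\ref{lem:discs} to a closed disc of radius
$\rho_t<\rho_v(t)$. Let $\mu_t$ be the uniform probability measure on its
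boundary circle, or the unit mass at its boundary point if $v$ is finite.
Subtracting $c_t\log(\rho_t/|\xi_t|_v)$ from $G$ on each of these disjoint
discs gives a continuous potential $\widetilde G$ of $\sum c_t\mu_t$, which
is harmonic inside the discs. By the mean value property, its energy is
\[
  \sum_tc_t\int\widetilde G\,d\mu_t=(W,W)_v+\sum_tc_t^2\log\frac1{\rho_t}.
\]
The energy is the Dirichlet integral of $\widetilde G$, so it is
nonnegative. Let $\rho_t\to\rho_v(t)$, sum over components and
coordinates, and call the result $J_v$. Then $J_v\ge0$, and
Lemma~\ref{lem:discs} gives
\begin{equation}
  \label{eq:budget}
  \sum_vn_vJ_v\ll\|c\|^2\log q.
\end{equation}

Now let $v$ be given by our embedding in $\CC_p$. Since $\log|j|=ar$ on
$A$, the function $\varphi$ is locally a function of $\max(1,|j|)$, so it
is constant on each disc. Hence the Dirichlet pairing of $\varphi$ with the
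potentials $\widetilde G$ is $\sum\langle c(t),\varphi(s_m(t))\rangle$. By
Cauchy--Schwarz, the square of this sum is at most $J_v\Dir(\varphi)$.

Composing the embedding with an element of $G_K$ changes $c$ only by an
isometry of $V$. So the same lower bound for $J_v$ holds at every place of
$F$ above the same place of $K$. The sum of $n_v$ over these places is at
least $1/[K:\QQ]$, and \eqref{eq:budget} completes the proof.
\end{proof}

We now use all $m$ up to about $\sqrt q$ at once.

\begin{prop}
\label{prop:roth}
Let $g\mid aN$, and let $c$ be a weight with sum zero on each class. Then
\[
  \sum_{\substack{e\text{ central}\\ g\mid e}}\ \sum_{\lambda^g=u_0^q}\
  \Bigl|\sum_{t\in Y_{e,\lambda}}c(t)\Bigr|^2\ll\|c\|^2q^{1/2}\log q.
\]
\end{prop}

\begin{proof}
It suffices to treat one of the boundedly many progressions
$e=e_1+agi$, $i\in\ZZ$, where $g\mid e_1$ and $e_1\equiv-bq\pmod a$. For
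admissible $e$, let $F(i)\in V^g$ be the vector of the sums of $c$ over the
sets $Y_{e,\lambda}$, and let $\chi(i)=\chi_0(r_e)$. Here $\chi_0$ is a
fixed Lipschitz function with values in $[0,1]$ that is $1$ on $[3R,4R]$
and $0$ outside $[2R,5R]$. For other $e$, put $F(i)=0$ and $\chi(i)=0$.
Then $|\chi(i+1)-\chi(i)|\ll1/q$. We work in $\ell^2(\ZZ,V^g)$, and we write
$\Delta_k\Phi(i)=\Phi(i+k)-\Phi(i)$.

Let $1\le k\le M=\lfloor\sqrt q\rfloor$, let $m=gk$, and let $\Phi$ vanish
wherever $\chi$ does. The sets $A_m(e,\lambda)$ are indexed by $\lambda$
and by $i$ modulo $k$. On each of them, define $\varphi$ by linear
interpolation in $r$ between the values $\Phi(i)_\lambda$ at the nodes
$r_e$, with $i$ in the given residue class. Put $\varphi=0$ elsewhere.
Consecutive nodes are $\asymp k/q$ apart, and each set has degree $k$ over
$A$. So $\varphi$ is a test function with
$\Dir(\varphi)\ll q\|\Delta_k\Phi\|^2$. By \eqref{eq:class} we may apply
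Proposition~\ref{prop:energy}, which gives
\begin{equation}
  \label{eq:diff}
  |\langle F,\Phi\rangle|\ll\Lambda\|\Delta_k\Phi\|,\qquad
  \Lambda=\|c\|(q\log q)^{1/2}.
\end{equation}

By Dirichlet's approximation theorem, for each $\vartheta\in\RR/\ZZ$ there
is a least $k\le M$ such that $k\vartheta$ is within $1/M$ of an integer.
Splitting the Fourier transform of $\chi F$ accordingly, we obtain an
orthogonal decomposition $\chi F=\sum_{k\le M}F_k$ with
$\|\Delta_kF_k\|\le(2\pi/M)\|F_k\|$. Since $k/q\le1/M$, we also have
$\|\Delta_k(\chi F_k)\|\ll\|F_k\|/M$. Now \eqref{eq:diff} yields
\[
  \|\chi F\|^2=\sum_{k\le M}\langle F,\chi F_k\rangle
  \ll\frac\Lambda M\sum_{k\le M}\|F_k\|
  \le\frac{\Lambda}{\sqrt M}\,\|\chi F\|.
\]
Hence $\|\chi F\|^2\ll\Lambda^2/M$, as required.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:general}---Alternating Groups}
\label{sec:proof}

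Fix a class $\Omega\subset S_q$, and let $e_0$ and $d$ be as in
Lemma~\ref{lem:classes}.

\subsection{Cycles of prime length and transitivity}

\begin{lemma}
\label{lem:cycles}
There is a set $\mathcal L$ of $\gg q/\log q$ primes with the following
property. For $\ell\in\mathcal L$, the integer $d\ell$ is central, and some
$\tau_\ell\in I$ acts on $S_q$ as a product of $O(\log q)$ disjoint
$\ell$-cycles, one of which is supported on a $d$-part
$W_\ell\subset\Omega$ of $Y_{d\ell}$.
\end{lemma}

\begin{proof}
The integers $e_0/d$ and $aN/d$ are coprime. By the prime number theorem
for progressions, there are $\gg q/\log q$ primes $\ell$ for which $d\ell$
is central and $d\ell\equiv e_0\pmod{aN}$. For each of them,
Lemma~\ref{lem:classes} provides a $d$-part $W_\ell\subset\Omega$, which has
$\ell\asymp q$ points.

The group $I$ acts on $S_q$ and on the $d$th roots of $u_0^q$ through a
finite quotient, which is an extension of a cyclic group by a $p$-group.
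Let $\tau$ be an element of this quotient that lifts a generator of the
cyclic group, and let $\tau_\ell$ be its $\ell$-primary part. As
$\ell\ne p$, the element $\tau_\ell$ generates a Sylow $\ell$-subgroup. It
fixes the $d$th roots of $u_0^q$ because $\ell>d$, so it preserves
$W_\ell$. By \eqref{eq:ram} we have $\ell\mid\eps(t)$ for $t\in W_\ell$, so
$\tau_\ell$ has no fixed point there. Thus it acts on $W_\ell$ as an
$\ell$-cycle.

A point of $S_q$ is moved by $\tau_\ell$ only if $\ell$ divides the length
of its $\tau$-cycle. That length is $O(q^2)$, so it is divisible by at most
two of our primes. Hence at least half of the $\tau_\ell$ move only
$O(q\log q)$ points, and we keep these. They move fewer than $\ell^2$
points, so all their nontrivial cycles have length $\ell$.
\end{proof}

\begin{lemma}
\label{lem:noweight}
Fix $\beta>0$. For large $q$ there is no weight $c$, supported on $\Omega$
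and with sum zero, that is constant on each $W_\ell$ and satisfies
$\beta\le|c|\le1$ on $\Omega$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:roth} with $g=d$ would give
\[
  \frac{\beta^2q^3}{\log q}\ll\sum_{\ell\in\mathcal L}\beta^2\ell^2
  \ll q^{5/2}\log q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:general}$\textup{(a)}]
Let $Z\subset\Omega$ be a Galois orbit. We first show that $\gg\#Z$ of its
points lie on central circles. Fix a nonzero test function
$0\le\varphi\le1$ on $X_1=C$ that is supported in $3R\le r\le4R$. Its sum
over $S_q$ is $\gg q^2$. Proposition~\ref{prop:energy}, applied to the
weight $1_Z-\#Z/\#S_q$, gives
\[
  \sum_{t\in Z}\varphi(t)=\frac{\#Z}{\#S_q}\sum_{t\in S_q}\varphi(t)
  +O\bigl((\#Z\log q)^{1/2}\bigr)\gg\#Z,
\]
since $\#Z\gg q/\log q$.

Now let $\alpha=\#Z/\#\Omega$ and $c=1_Z-\alpha1_\Omega$, so that
$\|c\|^2\le\#Z$. Suppose that $\alpha<1/(2\nu)$. If $Z$ meets $Y_e$, then
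$\#(Z\cap Y_e)\ge e/\nu$ by \eqref{eq:ram}, so the sum of $c$ over $Y_e$ is
at least $\frac12\#(Z\cap Y_e)$. Proposition~\ref{prop:roth} with $g=1$ then
gives
\[
  q\,\#Z\ll\sum_{e\text{ central}}\#(Z\cap Y_e)^2\ll\#Z\,q^{1/2}\log q,
\]
which is false for large $q$. So every orbit has $\alpha\ge1/(2\nu)$.

If $Z\ne\Omega$, it follows that $1-\alpha\ge1/(2\nu)$ as well. Each $W_\ell$
lies in one orbit, so $c$ contradicts Lemma~\ref{lem:noweight}. Thus
$Z=\Omega$. The remaining assertions follow from Lemmas~\ref{lem:known}
and~\ref{lem:classes}, because the Galois group of the original ground
field permutes the classes as it permutes the components of $X_N$.
\end{proof}

\subsection{Blocks}

We use the following theorem of Jordan and Manning
\cite[Theorem~13.10]{Wie}. Suppose that a primitive permutation group has
an element of prime order $\ell$ with $s\ge1$ cycles of length $\ell$ and
more than $4s$ fixed points, where $\ell\ge\max(11,2s-1)$. Then the group
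contains the alternating group.

Among the $G_K$-invariant partitions of $\Omega$ with at least two blocks,
choose one, $\Bcal$, with the fewest blocks. Blocks of size one are
allowed. The action of $G_K$ on $\Bcal$ is primitive. Let $h$ be the common
size of the blocks.

\begin{prop}
\label{prop:blocks}
The image of $G_K$ in $\Sym(\Bcal)$ contains $\Alt(\Bcal)$, and $h\ll1$.
\end{prop}

\begin{proof}
Let $c(t)\in\RR^{\Bcal}$, for $t\in\Omega$, be the basis vector of the
block of $t$ minus the average of all the basis vectors. Extended by zero,
this is a weight with sum zero, and $|c|^2=1-1/\#\Bcal\ge\frac12$ on
$\Omega$. By Lemma~\ref{lem:noweight}, some $W_\ell$ is not contained in a
block. The element $\tau_\ell$ therefore moves at least $\ell$ blocks, and
so at least $\ell h$ points. It follows that $h\ll\log q$ and
$\#\Bcal\gg q^2/\log q$. On $\Bcal$, the element $\tau_\ell$ has order
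$\ell$ and has $O(\log q)$ nontrivial cycles. The theorem of Jordan and
Manning now gives the first assertion.

To improve the bound on $h$, put $h_1=\max(h,aN,\nu,2)$. Consider the
integers $f$ with no prime factor $\le h_1$ for which $df$ is admissible
and $df\equiv e_0\pmod{aN}$. There are $\gg q/\log h_1$ of them, by the
sieve of Eratosthenes; the error term $2^{\pi(h_1)}$ is $q^{o(1)}$ because
$h_1\ll\log q$.

For each such $f$, choose $t\in\Omega\cap Y_{df}$, and let $\eps'$ be the
length of the $I$-orbit of its block. Then $\eps(t)/\eps'$ is an integer
that is at most $h$. By \eqref{eq:ram} we have $f\mid\eps(t)$ and
$\eps(t)\le df$. Hence $f\mid\eps'$ and $\eps'/f\le d\le h_1$. So $f$ is
recovered from $\eps'$ by removing the prime factors $\le h_1$. Different
$f$ therefore give different $I$-orbits of blocks, each of length at least
$f\gg q$. We conclude that $\#\Bcal\gg q^2/\log h_1$. Thus $h\ll\log h_1$,
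and $h$ is bounded.
\end{proof}

\subsection{Pairs of torsion parameters}

\begin{prop}
\label{prop:pairs}
For each $h_0$ there is a finite set $\Sigma$ of symmetries with the
following property. Let $q,q'$ be sufficiently large primes, and let
$t\in S_q$ and $t'\in S_{q'}$ be distinct. If $K(t,t')$ has degree at most
$h_0$ over both $K(t)$ and $K(t')$, then $(t,t')$ lies on a curve in
$\Sigma$.
\end{prop}

\begin{proof}
Let $\Xi$ be the set of all such pairs, for primes large enough for the
preceding results. We claim that $\Xi$ is not Zariski dense in $C\times C$.
Otherwise it contains a sequence $(t_i,t_i')$ that meets every curve only
finitely often. By Theorem~\ref{th:general}(a), the corresponding primes
satisfy $q_i\asymp q_i'$, so we may assume that $q_i/q_i'$ tends to a
positive limit.

DeMarco and Mavraki \cite[Theorem~1.1]{DM} proved that
$t\mapsto\widehat h_{E_t}(P(t))$ is, up to a positive factor, the height
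attached to an ample line bundle $\overline M$ on $C$ with a continuous
semipositive adelic metric and with $\overline M^2=0$. Let $\mu$ be its
probability measure on $C_{\CC_p}^{\mathrm{an}}$. The sets $S_q$
equidistribute to $\mu$ \cite[Corollary~1.2]{DM}. Since $\#Y_e=e$, the
image of $\mu|_A$ under $r$ gives positive mass to every open subinterval
of $(R,6R)$.

Both $C\times C$ and the points $(t_i,t_i')$ have height zero for
$\overline M\boxtimes\overline M$. By Yuan's equidistribution theorem
\cite[Theorem~3.1]{Yua}, the Galois orbits of these points equidistribute
to the probability measure of that bundle. The image of this measure in
$C^{\mathrm{an}}\times C^{\mathrm{an}}$ is $\mu\otimes\mu$; see
\cite[\S2]{CL}. Hence, for every nonempty open set in $(R,6R)^2$ and every
large $i$, some conjugate of $(t_i,t_i')$ lies in $A\times A$ with its pair
of radii in that set.

On the other hand, let $(t,t')\in Y_e\times Y_{e'}$ be such a conjugate,
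the circles being formed with $q_i$ and $q_i'$ respectively. Its $I$-orbit
has length $k\eps(t)=k'\eps(t')$ with integers $1\le k,k'\le h_0$. By
\eqref{eq:ram}, the numbers $\nu\eps(t)/e$ and $\nu\eps(t')/e'$ are integers
between $1$ and $\nu$. So $e'/e$ lies in a fixed finite set. Since
\[
  \frac{r(t)}{r(t')}=\frac{q_i}{q_i'}\cdot\frac{e'}{e},
\]
the pairs of radii approach a finite union of lines as $i\to\infty$. This
contradiction proves the claim.

Let $\Sigma$ be the set of curves in the Zariski closure of $\Xi$ that
dominate both factors. Each contains infinitely many points of $\Xi$, so it
is not the diagonal, and on it $\pi_1^*P$ and $\pi_2^*P$ are simultaneously
torsion infinitely often. Masser and Zannier \cite{MZ1,MZ2} proved that,
for two nontorsion sections of nonisotrivial elliptic curves, this happens
only if some isogeny, defined after a finite base change, takes the first
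to a nonzero multiple of the second. So the curves in $\Sigma$ are
symmetries. The other components of the closure lie in finitely many
fibers of the two projections, which $(t,t')$ avoids once $q$ and $q'$ are
large.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:general}$\textup{(b)} and \textup{(c)}]
Let $h_0$ bound the block size in Proposition~\ref{prop:blocks}. The
stabilizer of a point preserves its block, so two distinct points of a
block satisfy the hypothesis of Proposition~\ref{prop:pairs}. This
proves~(b).

If there is no symmetry, the blocks are points, so the Galois group of each
class contains the alternating group. Let $\Omega_1,\dots,\Omega_k$ be
distinct classes, let $G$ be the image of $G_K$ in $\prod\Sym(\Omega_i)$,
and let $G'$ be its commutator subgroup. Then $G'$ is a subgroup of
$\prod\Alt(\Omega_i)$ that maps onto each factor. The factors are
nonabelian simple groups, so $G'$ is the whole product provided that it
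maps onto each product of two factors.

Suppose that this fails for $\Omega_1$ and $\Omega_2$. By Goursat's lemma,
the image of $G'$ is the graph of an isomorphism
$\Alt(\Omega_1)\to\Alt(\Omega_2)$. As $\#\Omega_i>6$, this isomorphism is
induced by a unique bijection $\iota:\Omega_1\to\Omega_2$. Since $G$
normalizes $G'$, uniqueness shows that $\iota$ is $G_K$-equivariant. Then
$K(\iota t)=K(t)$ and $\iota t\ne t$, contrary to
Proposition~\ref{prop:pairs}. This proves (c) for finitely many classes,
and the general case follows because $G_K$ is compact.
\end{proof}

Theorem~\ref{th:main} is the case $N=1$ of parts (a) and (c).

\section{Examples}
\label{sec:ex}

\subsection{A criterion over $K(T)$}

\begin{prop}
\label{prop:criterion}
Let $C=\PP^1$. The hypotheses of Theorem~$\ref{th:main}$ hold under the
following conditions.
\begin{enumerate}[\upshape(i)]
\item The function $j$ has at least three poles. They are simple, $E$ has
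multiplicative reduction at each, and $G_K$ permutes them primitively.
\item For some embedding $\Kbar\subset\CC_p$, the multipliers have absolute
value $1$ at some, but not all, of these poles.
\item $P\notin\ell E(\Kbar(T))$ for every prime $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
The pair is nonunit by (ii). Let $\Pi\subset\SL_2(\ZZ)$ be the monodromy
group of $E$. The map $j$ factors through the modular curve of $\pm\Pi$,
whose cusps all have width one by (i). So $\pm\Pi$ contains every conjugate
of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and equals
$\SL_2(\ZZ)$. As $-1$ is a square, $\Pi=\SL_2(\ZZ)$.

Suppose that some $X_m$ is geometrically reducible. Then the translations
in $\Gcal$ form a proper closed $\SL_2(\widehat\ZZ)$-stable subgroup of
$\TT$, which lies in $\ell\TT$ for some prime $\ell$. So $\Gcal$ acts on the
affine plane $\{Q:\ell Q=P\}$ through $\SL_2(\widehat\ZZ)$. At a pole we have
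$a=1$ and may take $b=0$, so the local monodromy fixes the point
$(u_0\omega)^{1/\ell}$. Its linear part is
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable
basis, so it fixes a line pointwise. A conjugate with linear part
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ fixes a
nonparallel line. These two matrices generate $\SL_2(\ZZ)$, so $\Gcal$ fixes
the point where the lines meet. This contradicts (iii).

By (i) and (ii), no multiplier is a root of unity. Multiplicative
dependence of multipliers is a $G_K$-invariant equivalence relation on the
poles, and by (ii) it has more than one class. By primitivity, multipliers
at different poles are independent.

Suppose now that there is a symmetry, and pass to a smooth projective cover
of it over which $\phi$ is defined. If $\pi_1(x)$ or $\pi_2(x)$ is a pole of
$j$, then both are, and $\phi$ is induced on the Tate curves at $x$ by
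$u\mapsto u^n$ for some $n\ne0$. The multipliers of a fixed suitable
multiple of $P$ then satisfy $\kappa_1^n=\kappa_2^{\pm k}$. Hence
$\pi_1(x)=\pi_2(x)$ and $n=\pm k$. If $e_1,e_2$ are the ramification indices
of $\pi_1,\pi_2$ at $x$, it follows that $\deg\phi=k^2e_1/e_2$. So
$\varrho=e_1/e_2$ is independent of $x$. Placing three poles at
$0,1,\infty$ and comparing divisors, we obtain
\[
  \frac{d\pi_1}{\pi_1}=\varrho\,\frac{d\pi_2}{\pi_2},\qquad
  \frac{d\pi_1}{\pi_1-1}=\varrho\,\frac{d\pi_2}{\pi_2-1}.
\]
Dividing gives $\pi_1=\pi_2$, a contradiction.
\end{proof}

Multipliers are easy to compute. The usual parametrization of the nodal
cubic $y^2=(x-x_0)^2(x-x_1)$ sends a smooth point $(x,y)$ to a number
$\kappa$ with
\begin{equation}
  \label{eq:kappa}
  \kappa+\kappa^{-1}=2+\frac{4(x_0-x_1)}{x-x_0}.
\end{equation}
To check (iii) we use Shioda's formula \cite[Theorem~8.6]{Shi}: a nonzero
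section $Q$ has height
$\langle Q,Q\rangle=2\chi+2(Q\cdot O)-\sum\operatorname{contr}(Q)$, where
$12\chi$ is the degree of the minimal discriminant and the sum is over the
reducible fibers.

\subsection{Two explicit curves}

In Example~\ref{ex:intro} the discriminant is a cubic in $T$. Its roots are
$T=-3x_0^2-2x_0$, where the abscissa $x_0$ of the singular point satisfies
\[
  2x_0^3+x_0^2-25=0.
\]
This cubic is irreducible modulo $3$. So there are three conjugate fibers
of type $\mathrm I_1$. The fiber at infinity has type $\mathrm{III}^*$, and
(i) holds. Formula \eqref{eq:kappa} gives $\kappa+\kappa^{-1}=-10-4/x_0$.
Exactly one root $x_0$ is a $5$-adic unit, so (ii) holds. The nonzero
contribution at a fiber of type $\mathrm{III}^*$ is $3/2$, so every nonzero
section has height at least $1/2$. The section $P$ misses $O$ and meets the
nonidentity component at infinity, so it has height $1/2$, and (iii) holds.
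For odd $q$, the same formula gives $\deg D_{qP}=(q^2-1)/4$.

By contrast, for $y^2=x^3-T^2x+1$ and $P=(T,1)$, which appear in
\cite[\S5]{IMSSS}, formula \eqref{eq:kappa} gives
$\kappa+\kappa^{-1}=8\pm6\sqrt3$. Every multiplier is a unit, and our
results do not apply.

\subsection{Families}

\begin{proof}[Proof of Theorem~$\ref{th:density}$]
Let $\Delta(T)$ be the discriminant of $x^3+f_2x^2+f_4x+f_3^2$. It is
squarefree of degree $12n$ on a Zariski open set of triples
$(f_2,f_3,f_4)$, which contains $(0,1,T^{4n})$. For these triples all
singular fibers have type $\mathrm I_1$ and $\chi=n$. Every nonzero section
then has height at least $2n$, and $P$ has height $2n$. This gives (iii).

The set of points $(a_2,a_3,a_4)$ for which $x^3+a_2x^2+a_4x+a_3^2$ has a
multiple root is irreducible, being parametrized by $(x-x_0)^2(x+s^2)$ and
$a_3=x_0s$. The values of the $f_i$ at two distinct points can be
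prescribed freely. So the variety of triples equipped with an ordered pair
of distinct roots of $\Delta$ is irreducible, and the generic Galois group
of $\Delta$ is doubly transitive. By Hilbert's irreducibility theorem
\cite[\S3.4]{Top}, condition (i) holds with density one.

For (ii), consider the geometrically irreducible hypersurface
$\operatorname{Res}(f_3,f_4)=0$ in the space of triples. Each of the
following conditions holds on a nonempty open subset of it: $f_3$ has
degree $3n$; $f_2$ and $f_3$ are coprime; $\Delta$ has degree $12n$ and more
than $3n$ distinct roots. For the last one, use $(0,T,T^{4n})$. By the
Lang--Weil estimate, for large $p$ a proportion $\gg1/p$ of the triples
modulo $p$ lie on the hypersurface and satisfy all three conditions. Since
$\sum1/p$ diverges, the Chinese remainder theorem shows that the integer
triples having such a reduction at some odd $p$ have density one.

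For such a triple, all roots of $\Delta$ in $\CC_p$ are integral. One of
them reduces to a common zero of $f_3$ and $f_4$. There $|x_0|<1=|x_1|$, and
\eqref{eq:kappa} gives $|\kappa|\ne1$. At another root $f_3$ is a unit.
There $|x_0|=1$, because $-x_0^2x_1=f_3^2$, and \eqref{eq:kappa} gives
$|\kappa|=1$. So (ii) holds, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\end{document}
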